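# Invariant measures and compact domination by averaging translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Hrushovski and Pillay's *On NIP and invariant measures*. The first says that an NIP group with finitely satisfiable generics has a unique invariant Keisler measure, which is definable and generic. The second says that definably compact groups in o-minimal expansions of real closed fields are compactly dominated. The first theorem, including existence, follows from one lemma about finite averages of translates. The resulting formula for the measure gives the second theorem by counting, with no commutativity or connectedness assumption.

## 1. Introduction

### The theorems

We work in a monster model $\mathbb U$ of a complete theory $T$, and "definable" allows parameters. A *definable family* consists of the instances of one formula as the parameters range over a definable set. The theory is NIP if every definable family has finite VC-dimension. O-minimal theories are NIP.

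Let $G$ be a definable group. A definable subset is *left (right) generic* if finitely many of its left (right) translates cover $G$. The group has *fsg* if there are a global type $p$ in $G$ and a small model $M$ such that every left translate of $p$ is finitely satisfiable in $M$. We may assume that $G$ is defined over $M$. In an fsg group, left and right genericity agree (Lemma 1).

A *Keisler measure* on $G$ is a finitely additive probability measure $\mu$ on all definable subsets of $G$. It is *definable over $P$* if $\{t:\mu(\varphi(x,t))\in J\}$ is type-definable over $P$ for every parameter-free formula $\varphi$ and every closed $J\subseteq[0,1]$.

**Theorem A** ([HP, Theorem 7.7]). *Let $T$ be NIP and let $G$ have fsg. Then $G$ has a unique left invariant Keisler measure $\mu$, which is also its unique right invariant Keisler measure. This measure is definable over any set over which $G$ is defined, and $\mu(X)>0$ if and only if $X$ is generic.*

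We will show directly that the measure is
$$
\mu(X)=\inf_{n\ge1,\ a\in G^n}\ \max_{x\in G}\ \frac{|\{i:a_ix\in X\}|}{n}. \tag{1}
$$

For the second theorem, recall that an NIP group has a smallest type-definable subgroup of bounded index, $G^{00}$. It is normal, and $G/G^{00}$ is a compact Hausdorff group in the logic topology. The projection $\pi:G\to G/G^{00}$ sends definable sets to closed sets. Let $h$ be the normalized Haar measure on $G/G^{00}$. See [S2, Chapter 8] for this background.

**Theorem B** (compact domination). *Let $G$ be a definably compact group in an o-minimal expansion of a real closed field. Then for every definable $X\subseteq G$,*
$$
h\bigl(\pi(X)\cap\pi(G\setminus X)\bigr)=0 .
$$

This was conjectured in [HPP1]. It was proved for definably connected commutative groups in [HP, Theorem 8.1], and extended to the noncommutative case in [HPP2].

### Previous proofs

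The original proof of Theorem A takes existence from [HPP1], where the measure is built from Haar measure and the Borel definability of finitely satisfiable types. Uniqueness uses a transfinite construction of definable extensions, a Hahn–Banach argument in a Grothendieck group, and a Fubini theorem. The original proof of Theorem B uses the Shelah expansion, theorems of Edmundo–Otero and Otero–Peterzil on definably compact commutative groups, and the Peterzil–Starchenko trichotomy.

The simplest later proofs I know come from work of Hrushovski, Pillay and Simon [HPS] and of Simon [S1], and are presented in [S2].

* For Theorem A, one constructs an invariant measure as above, proves that it is generically stable, and proves that such measures commute. Uniqueness is then a short convolution computation ([HPS, §4]; see also [CGK, Proposition 3.33]). Chernikov and Simon [CS2, §3.4] give another proof of uniqueness within their theory of definably amenable groups.
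* For Theorem B, one also proves that generically stable measures in o-minimal, or distal, theories are smooth [S2, Proposition 9.26]. One then proves that a smooth invariant measure yields compact domination [S2, Theorem 8.37]. The recent extension to strongly $n$-distal NIP theories [CW] also goes through smoothness.

### What is new

The theorems are known, and the contribution is the proofs. As far as I know, the new steps are the averaging lemma (Lemma 2), the derivation of all of Theorem A from it, and the use of Lemma 3 to pass directly from (1) to compact domination.

We use no products or extensions of measures, no generic stability or smoothness, no Borel definability, and no indiscernible sequences. The proof of Theorem A uses neither $G^{00}$ nor countably additive measures.

The construction of $\mu$ is modelled on von Neumann's construction of the mean of an almost periodic function [vN]. Sampling and saturation replace his use of compactness in the uniform norm. Lemmas 1 and 4 are known, and we include their proofs.

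### Results used without proof

Beyond the background above, we quote two results. The first is the finite Vapnik–Chervonenkis theorem, on which the theory of generically stable measures also relies.

**Fact 1** ([VC]; see [S2, Chapter 6]). *For all $d$ and $\varepsilon>0$ there is $n$ with the following property. Let $\mathcal S$ be a family of subsets of a set $\Omega$, of VC-dimension at most $d$. For every $N\geq 1$ and $a\in\Omega^N$ there is $b\in\Omega^n$ such that*
$$
\left|\frac{|\{i:a_i\in S\}|}{N}-\frac{|\{j:b_j\in S\}|}{n}\right|\le\varepsilon\qquad\text{for all }S\in\mathcal S .
$$

The second is needed only for Theorem B. It was proved in the paper that posed the conjecture, and it is also the starting point of the earlier proofs described above.

**Fact 2** ([HPP1, Theorem 8.1 and Proposition 4.5]). *Definably compact groups in o-minimal expansions of real closed fields have fsg.*

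## 2. Generic sets

The following lemma and its proof are from [HPP1, §4]. Theorem A needs only part (a).

**Lemma 1.** *Let $p$ and $M$ witness that $G$ has fsg.*

*(a) Left and right genericity coincide. The nongeneric definable sets form a proper ideal, invariant under left translation, right translation and inversion.*

*(b) Every generic definable set meets $G(M)$.*

*(c) If $X\subseteq G$ is definable and $u\in G^{00}$, then $uX\triangle X$ is nongeneric.*

*Proof.* Call a definable set *large* if it belongs to some left translate of $p$. A left generic set is large, because $p$ contains one of the finitely many translates covering $G$.

Suppose $X$ is large. Each $gX$ is large too, so it contains some $m\in G(M)$, and then $g^{-1}\in Xm^{-1}$. Thus the sets $Xm^{-1}$, for $m\in G(M)$, cover $G$. By saturation finitely many do, so $X$ is right generic.

Applying these implications to $X^{-1}$ shows that right generic sets are left generic. So the three notions coincide. If a finite union of definable sets is large then so is one of its terms, and every large set meets $G(M)$. This proves (a) and (b).

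For (c), let $H=\{u:uX\triangle X\text{ is nongeneric}\}$, which is a subgroup by (a). It is type-defined by the conditions "no $r$ left translates of $uX\triangle X$ cover $G$", for $r\ge1$. If $gX$ and $g'X$ have the same intersection with $G(M)$, then $g^{-1}g'\in H$ by (b). Hence $H$ has bounded index and contains $G^{00}$. ∎

## 3. The averaging lemma

Call $f:G\to\mathbb R$ *simple* if it takes finitely many values and its level sets are definable. For $n\geq 1$ and $a\in G^n$, define the *left* and *right averaging operators*
$$
L_af(x)=\frac1n\sum_{i=1}^n f(a_ix),\qquad R_af(x)=\frac1n\sum_{i=1}^n f(xa_i).
$$
The letters $L$ and $R$ always denote such operators. They take simple functions to simple functions. A composite of two left averaging operators is again one, and likewise on the right. Also $LR=RL$. Put
$$
\lambda(f)=\inf_L\ \max_{x} Lf(x),\qquad \rho(f)=\inf_R\ \max_{x} Rf(x).
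$$

An average whose maximum is nearly as small as possible should be nearly constant. If it were noticeably lower on a generic set, averaging again would lower its maximum. The difficulty is that the number of translates needed to cover $G$ may depend on the average. Sampling overcomes this by putting all averages close to a single definable family.

**Lemma 2.** *Let $G$ be any definable group in an NIP theory. For every simple $f$ and $\varepsilon>0$, there is $L$ such that*
$$
\{x:|Lf(x)-\lambda(f)|>2\varepsilon\}
$$
*is not left generic. The same holds with $R$, $\rho$ and "right generic".*

*Proof.* Write $\alpha=\lambda(f)$ and $f=\sum_j s_j1_{X_j}$. The number $L_a1_{X_j}(x)$ is the proportion of entries of $a$ lying in $X_jx^{-1}$. As $j$ and $x$ vary, these sets form a definable family, which has finite VC-dimension. Apply Fact 1 with error $\varepsilon/(1+\sum_j|s_j|)$. We obtain $n$ such that
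$$
\text{for every }L\text{ there is }b\in G^n\text{ with }|Lf-L_bf|\le\varepsilon\text{ everywhere.} \tag{2}
$$

For $b\in G^n$ let
$$
Z_b=\{x:|L_bf(x)-\alpha|>2\varepsilon\}.
$$
These sets form a definable family, since $x\in Z_b$ is a fixed Boolean combination of the conditions $b_ix\in X_j$. By saturation it suffices to find, for each $r\ge1$, some $b\in G^n$ such that no $r$ left translates of $Z_b$ cover $G$.

Choose $L$ with $Lf\le\alpha+\varepsilon/r$ everywhere, and take $b$ as in (2). On $Z_b$ we have $|Lf-\alpha|>\varepsilon$, and therefore $Lf<\alpha-\varepsilon$. Suppose that $c_1^{-1}Z_b,\dots,c_r^{-1}Z_b$ cover $G$. Then for every $x$ some $c_ix$ lies in $Z_b$, so
$$
L_cLf(x)\le\frac{(\alpha-\varepsilon)+(r-1)(\alpha+\varepsilon/r)}{r}=\alpha-\frac{\varepsilon}{r^2}.
$$
This contradicts the definition of $\alpha$.

For the right-hand version, pass to the opposite group. ∎

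## 4. Proof of Theorem A

For a simple function $f$ and a real number $s$, write $f\approx_\varepsilon s$ if $|f-s|\le\varepsilon$ outside a nongeneric definable set. By Lemma 1(a), $f\approx_\varepsilon s$ implies $Lf\approx_\varepsilon s$ and $Rf\approx_\varepsilon s$ for all $L$ and $R$. By Lemma 2, for every $f$ and $\varepsilon>0$ there are $L$ and $R$ with
$$
Lf\approx_\varepsilon\lambda(f),\qquad Rf\approx_\varepsilon\rho(f).
$$

**The two means agree.** Suppose $Lf\approx_\varepsilon s$. Given $\eta>0$, choose $R$ with $Rf\approx_\eta\rho(f)$. Then $RLf\approx_\varepsilon s$ and $LRf\approx_\eta\rho(f)$. Since $RLf=LRf$ and two nongeneric sets cannot cover $G$, we get $|s-\rho(f)|\le\varepsilon+\eta$.

We may take $s=\lambda(f)$ with $\varepsilon$ and $\eta$ arbitrarily small, so $\lambda=\rho$. The same inequality now gives
$$
Lf\approx_\varepsilon s\quad\Longrightarrow\quad|s-\lambda(f)|\le\varepsilon. \tag{3}
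$$

**Invariance.** Given $L$ and $\varepsilon>0$, choose $L'$ with $L'Lf\approx_\varepsilon\lambda(Lf)$. Applying (3) to the operator $L'L$ gives $|\lambda(Lf)-\lambda(f)|\le\varepsilon$. Thus $\lambda(Lf)=\lambda(f)$. Since $\lambda=\rho$, symmetry gives $\lambda(Rf)=\lambda(f)$.

**Additivity.** Let $f,g$ be simple and $\varepsilon>0$. Choose $L$ with $Lf\approx_\varepsilon\lambda(f)$, and then $L'$ with $L'Lg\approx_\varepsilon\lambda(Lg)=\lambda(g)$. Then
$$
L'L(f+g)\approx_{2\varepsilon}\lambda(f)+\lambda(g).
$$
By (3), letting $\varepsilon\to0$, we get $\lambda(f+g)=\lambda(f)+\lambda(g)$.

Clearly $\lambda(1)=1$ and $\lambda(1_X)\ge0$. So $\mu(X)=\lambda(1_X)$ is a left and right invariant Keisler measure. It is given by formula (1).

**Uniqueness.** Let $\nu$ be a left invariant Keisler measure. For every $L$,
$$
\nu(X)=\int L1_X\,d\nu\le\max_x L1_X(x),
$$
where the integral is a finite sum. Hence $\nu(X)\le\mu(X)$. The same holds for $G\setminus X$, so $\nu=\mu$. For a right invariant measure, use $R$ and $\rho$ instead.

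**Genericity.** If $r$ translates of $X$ cover $G$, then $\mu(X)\ge1/r$. If $X$ is nongeneric, then $1_X\approx_\varepsilon0$ for all $\varepsilon>0$, so $\mu(X)=0$ by (3).

**Definability.** Let $G$ be defined over $P$, and let $X_t$ be the subset of $G$ defined by $\varphi(x,t)$. By (1), for real $s$,
$$
\mu(X_t)<s\iff\bigvee_{n\ge1}\ \exists a\in G^n\ \forall x\in G\ \ |\{i:a_ix\in X_t\}|<sn .
$$
The right side is a disjunction of formulas over $P$. Passing to complements gives such a description of $\mu(X_t)>s$. So for every open $U\subseteq\mathbb R$, the condition $\mu(X_t)\in U$ is a disjunction of formulas over $P$, and its negation is type-definable over $P$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Fix a definable set $X\subseteq G$, and let
$$
C=\pi(X)\cap\pi(G\setminus X),
$$
a closed subset of $G/G^{00}$. For definable $A\subseteq G$, put
$$
E_A=\{b\in G: bA\text{ meets both }X\text{ and }G\setminus X\}.
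$$
This set is definable, uniformly in the parameters of $A$. The next lemma says that $X$ cuts the translates of a generic set at least as often as it cuts the cosets of $G^{00}$.

**Lemma 3.** *Let $T$ be NIP and let $G$ have fsg. If $A$ is generic, then $\mu(E_A)\ge h(C)$.*

*Proof.* Let $a\in G^n$. By (1), we must find $x$ such that $a_ix\in E_A$ for at least $n\,h(C)$ indices $i$.

The function $c\mapsto|\{i:\pi(a_i)c\in C\}|$ has Haar integral $n\,h(C)$. So for some $g\in G$, the set $I=\{i:\pi(a_ig)\in C\}$ has at least $n\,h(C)$ elements. For each $i\in I$, choose $u_i,v_i\in G^{00}$ with
$$
a_igu_i\in X,\qquad a_igv_i\notin X .
$$
By Lemma 1(c), each of the finitely many sets $u_iA^{-1}$ and $v_iA^{-1}$ differs from the generic set $A^{-1}$ by a nongeneric set. They therefore have a common point $z$. Equivalently, $u_i,v_i\in zA$ for all $i\in I$.

Thus $a_igzA$ contains both $a_igu_i$ and $a_igv_i$, so $a_igz\in E_A$ for all $i\in I$. Take $x=gz$. ∎

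We also need a weak form of distal cell decomposition (compare [CS1, Theorem 21]). The induction below is the vertical decomposition of computational geometry [CEGS].

**Lemma 4.** *Let $\mathbb U$ be o-minimal. For every definable family $\mathcal F$ of subsets of $\mathbb U^n$, there is a definable family $\mathcal D$ such that every finite intersection of members of $\mathcal F$ is a finite union of members of $\mathcal D$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $\mathcal F$ consist of subsets of $\mathbb U^n\times\mathbb U$, and write $Y_x\subseteq\mathbb U$ for the fibre of $Y$ over $x\in\mathbb U^n$.

By o-minimality and saturation, there is a bound $k$ on the number of convex components of $Y_x$, for all $Y\in\mathcal F$ and all $x$. Split each $Y$ into $k$ pieces, the $j$th having as its fibre over $x$ the $j$th component of $Y_x$ (or $\emptyset$ if there is none). These pieces form a definable family. Since intersections distribute over unions, we may assume that all members of $\mathcal F$ have convex fibres.

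In a linear order, an intersection of finitely many convex sets equals the intersection of two of them, possibly the same one twice. Indeed, a convex set is the intersection of its upward and downward closures, so we can take one set with smallest upward closure and one with smallest downward closure. Hence for $Y^1,\dots,Y^r\in\mathcal F$,
$$
\bigcap_{l=1}^r Y^l=\bigcup_{i,j\le r}\bigl(Y^i\cap Y^j\cap(B_{ij}\times\mathbb U)\bigr),
\qquad
B_{ij}=\bigcap_{l=1}^r\{x:Y^i_x\cap Y^j_x\subseteq Y^l_x\}.
$$

The sets $\{x:Y_x\cap Y'_x\subseteq Y''_x\}$, for $Y,Y',Y''\in\mathcal F$, form a definable family in $\mathbb U^n$. Let $\mathcal D'$ be the family that the induction hypothesis gives for it. Each $B_{ij}$ is a finite union of members of $\mathcal D'$. So we can take
$$
\mathcal D=\{Y\cap Y'\cap(B\times\mathbb U):Y,Y'\in\mathcal F,\ B\in\mathcal D'\}.\qquad∎
$$

We finish by applying this decomposition to a finite net. This device is familiar from cutting lemmas (see [CSt]).

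**Proof of Theorem B.** By Fact 2, $G$ has fsg. Let $M$ be a witnessing model, and let $\mu$ be the measure of Theorem A. Suppose that $\delta=h(C)>0$.

Apply Lemma 4 to the family of left translates of $X$ and of $G\setminus X$. We obtain a definable family $(A_t)$, whose members we may take to be subsets of $G$.

Since $\mu$ is definable, the condition $\mu(E_{A_t})\ge\delta$ on $t$ is type-definable. Whenever it holds, $E_{A_t}$ is generic, and so meets $G(M)$ by Lemma 1(b). By saturation, a single finite nonempty set $F\subseteq G(M)$ meets $E_{A_t}$ whenever $\mu(E_{A_t})\ge\delta$. By Lemma 3,
$$
F\cap E_{A_t}\ne\emptyset\quad\text{whenever }A_t\text{ is generic.} \tag{4}
$$

Now partition $G$ into the atoms of the Boolean algebra generated by the sets $b^{-1}X$, for $b\in F$. Each atom is a finite union of sets $A_t$. By Lemma 1(a), one of these finitely many sets $A_t$ is generic. It lies in a single atom, so for every $b\in F$ the set $bA_t$ is contained in $X$ or disjoint from $X$. Thus $F\cap E_{A_t}=\emptyset$, contradicting (4). ∎

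**Remark.** The conclusion of Lemma 4 holds in every distal NIP theory, by [CS1, Theorem 21]. The same proof therefore recovers compact domination for all fsg groups in such theories.
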